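# Hecke modification of coinvariants by Frobenius reciprocity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abedin, Felder and Windesheim showed that, at non-critical level, the Hecke modification of a sheaf of coinvariants is obtained by inserting a twisted vacuum module at an extra point. We give a short proof. The Lie algebra that spans the fibres of the Hecke map is also the one from which the twisted vacuum module is induced. The two twisted $\mathcal D$-modules therefore have the same universal property.

## 1. The theorem

Let $X$ be a smooth connected projective complex curve and $G$ a connected simple group with Lie algebra $\mathfrak g$. Put $\mathcal O=\mathbb C[[t]]$ and $\mathcal K=\mathbb C((t))$. Let $\widehat{\mathfrak g}=\mathfrak g(\mathcal K)\oplus\mathbb C\mathbf k$ be the affine Lie algebra of the normalized invariant form $\kappa$, and fix a complex level $k\ne-h^\vee$. Write $\operatorname{Aut}_+\mathcal O$ for the group of coordinate changes $t\mapsto t+O(t^2)$.

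Let $N\geq 1$. As in [AFW], let $K_1,\dots,K_N\subset G(\mathcal O)$ be *nice* subgroups: subgroup schemes that are stable under coordinate changes, with $G(\mathcal O)/K_i$ a scheme. Let $M_i$ be a $K_i$-*admissible* module of level $k$. We use only that $M_i$ is a smooth $(\widehat{\mathfrak g},K_i)$-module on which the Sugawara action integrates to $\operatorname{Aut}_+\mathcal O$.

Let $\lambda$ be a dominant coweight and $G(\mathcal O)_\lambda=G(\mathcal O)\cap t^\lambda G(\mathcal O)t^{-\lambda}$. Let
$$V=\operatorname{Ind}_{\mathfrak g(\mathcal O)\oplus\mathbb C\mathbf k}^{\widehat{\mathfrak g}}\mathbb Cv$$
be the vacuum module of level $k$. The *twisted vacuum module* $V^\lambda$ is the same space, with $a\in\widehat{\mathfrak g}$ acting as $\operatorname{Ad}(t^{-\lambda})a$.

The stack $\operatorname{Bun}_{\underline K}$ classifies $G$-bundles with $N$ distinct moving points. The $i$-th point carries a nonzero tangent vector and a $K_i$-structure. The Hecke map
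$$\eta_\lambda:\ \operatorname{Hecke}_{\underline K,\lambda}=\operatorname{Bun}_{(\underline K,G(\mathcal O)_\lambda)}\longrightarrow \operatorname{Bun}_{\underline K}$$
reglues the bundle by $t^\lambda$ at the last point and then forgets that point. The sheaves of coinvariants $\Delta$ are recalled in §2.

**Theorem** ([AFW, Theorem 5.1.1]).

1. *There is a canonical isomorphism of quasi-coherent sheaves*
$$\eta_\lambda^*\Delta_{\underline K}(\underline M)\ \xrightarrow{\ \sim\ }\ \Delta_{(\underline K,G(\mathcal O)_\lambda)}(\underline M,V^\lambda).$$
2. *There is a natural $\eta_\lambda$-morphism, in the sense of [BB, §1.4], between the twisted differential operators on the two stacks. For the resulting structure on the pull-back, the map in part 1 is an isomorphism of twisted $\mathcal D$-modules. This includes the KZB connection along the marked points and their tangent vectors.*

The twisting on the Hecke stack is the one carried by the right-hand side. This point is left implicit in [AFW]. We specify the twisting in §3.3, and show in §4 that the other natural candidate does not work.

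### Previous work

The relation between Hecke modifications and twisted vacuum modules appears in the work of Teschner [T, §8.5.2], Gaiotto–Witten [GW, §8.2] and Jeong–Lee–Nekrasov [JLN]. Invariance of coinvariants under insertion of the ordinary vacuum is called *propagation of vacua*. It goes back to Tsuchiya–Ueno–Yamada [TUY], and a derived version appears in [GLC].

The only proof I know of the theorem in this generality is that of [AFW]. It has four stages.

1. It quotes propagation of vacua.
2. It passes by an involution to the Hecke stack of the dual coweight. Coinvariants are transported by an explicit map on an auxiliary cover, whose equivariance must be checked.
3. It constructs the $\eta_\lambda$-morphism by realizing differential operators as coinvariants.
4. It compares the KZB connections separately, through conjugated Sugawara operators. These conjugates are computed by root-by-root normal ordering in [AFW, Lemma 4.2.3].

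### What is new

The contribution here is the proof, which needs none of these four stages. Both sides corepresent one functor, as shown in (5) below. This gives the isomorphism and its compatibility with all the connections at once. Propagation of vacua comes out as the case $\lambda=0$.

The only inputs are the standard constructions in §2, which are needed to state the theorem. The idea is a relative form of the classical fact that the vacuum module localizes to the sheaf of differential operators [BB], [BF, §2.4].

## 2. The objects

### 2.1. Sugawara operators

Put $\operatorname{Der}\mathcal O=\mathcal O\partial_t$ and
$$\mathfrak a=\operatorname{Der}\mathcal O\ltimes\widehat{\mathfrak g},\qquad \mathfrak a_+=\operatorname{Der}\mathcal O\ltimes\mathfrak g(\mathcal O).$$
Let $\mathfrak a_n$ be the sum of $n$ copies of $\mathfrak a$ with their centres identified. For a $\mathbb C$-algebra $R$, notation such as $\mathfrak a_n(R)$ means that all series have coefficients in $R$.

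The Sugawara assignment $-t^{j+1}\partial_t\mapsto S_j$, for $j\ge-1$, makes every smooth $\widehat{\mathfrak g}$-module of level $k$ into a smooth $\mathfrak a$-module. Every $\widehat{\mathfrak g}$-linear map commutes with the $S_j$. On $V$ these operators kill $v$, and $S_0$ is the grading operator, with kernel $\mathbb Cv$. See [FB, §2.5] and [BF, §3].

### 2.2. Regluing

For the following constructions see [BL, §§1, 4, 5], [LS], [BF, §4] and [FB, Chapters 17–18].

For $n\ge1$, let $Y_n$ be the scheme of $G$-bundles $P$ with $n$ distinct points $z_i$, together with a formal coordinate and a formal trivialization at each point. Let $Z_n\to Y_n$ be the $\mathbb C^\times$-bundle of nonzero vectors in $\det R\Gamma(X,\operatorname{ad}P)$.

Let $\underline{\operatorname{Aut}}\,\mathcal O$ be the group ind-scheme whose $R$-points are the continuous $R$-automorphisms of $R[[t]]$. Its Lie algebra is $\operatorname{Der}\mathcal O$. At each marked point, $\underline{\operatorname{Aut}}\,\mathcal O\ltimes G(\mathcal K)$ acts on $Y_n$ from the right. The first factor changes the coordinate and moves the point infinitesimally. The second reglues $P$.

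An element $\gamma$ multiplies the determinant line by the relative determinant of the lattices $\mathfrak g(\mathcal O)$ and $\gamma\mathfrak g(\mathcal O)$, which depends only on $\gamma$. These relative determinants form a central extension $A$ by $\mathbb C^\times$, with Lie algebra $\mathfrak a$. Thus:

**(R)** *The group $A$ acts on $Z_n$ at each marked point. These actions commute, and each is compatible with forgetting the other points. The extension splits over $A_+=\underline{\operatorname{Aut}}\,\mathcal O\ltimes G(\mathcal O)$, which changes only the point, its coordinate and its trivialization.*

For $y\in Y_n(R)$, let $\mathcal T_n(y)$ be the module of $\mathbb C^\times$-invariant tangent vectors to $Z_n$ along $y$. On open subsets of $Y_n$ this is the Atiyah algebroid $\mathcal T_n$. The element $\mathbf k$ acts as a nonzero multiple of the Euler field. Replacing the determinant by its level-one root, when that exists, does not change the pair $(\mathcal T_n,\mathbf k)$.

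The copies of $\operatorname{Der}\mathcal O$ account for all first-order motions of the points and coordinates. A first-order deformation of $P$ is trivial on the affine curve $X_R\setminus\{z_i\}$, so it comes from regluing. Thus:

**(T)** *The action map $\mathfrak a_n(R)\to\mathcal T_n(y)$ is onto. Its kernel $\mathfrak g_{\rm out}(y)$ is a lift of $\Gamma(X_R\setminus\{z_i\},\operatorname{ad}P)$ and commutes with base change in $R$.*

### 2.3. Coinvariants

A *twisted $\mathcal D$-module* on $Y_n$ is a quasi-coherent sheaf $F$ with an action $\nabla$ of the Lie algebroid $\mathcal T_n$ in which $\mathbf k$ acts as $k$. As usual, the action is continuous: each section over an affine open $\operatorname{Spec}R$ is killed by $(t^r\mathfrak a_+(R))^n$ for large $r$. We write $\Gamma F$ for the $\mathfrak a_n$-module of global sections.

Let $W$ be a smooth $\mathfrak a_n$-module of level $k$. For $x\in\mathfrak a_n(R)$ and $w\in W$, smoothness makes $x\cdot w$ a well-defined element of $R\otimes W$. The sheaf of coinvariants on $Y_n$ is given by
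$$y^*\Delta(W)=(R\otimes W)\big/\,\mathfrak g_{\rm out}(y)\cdot W .$$
On open subsets, $\mathcal T_n$ acts by
$$\nabla_x(f[w])=x(f)[w]+f[x\cdot w].\tag{1}$$
The copies of $\widehat{\mathfrak g}$ give the action of differential operators with the marked points held fixed. The elements $-\partial_t$ and $-t\partial_t$ act as a vector field plus $S_{-1}$ and $S_0$ respectively, and these are the KZB operators. So (1) is the whole structure considered in [AFW, §3.2.6].

This definition amounts to the usual adjunction between localization and global sections:
$$\operatorname{Hom}_{\mathcal D}(\Delta(W),F)=\operatorname{Hom}_{\mathfrak a_n}(W,\Gamma F).\tag{2}$$
Indeed, extend an $\mathfrak a_n$-map $\phi:W\to\Gamma F$ linearly over $R$. By continuity, $\nabla_x\phi(w)=\phi(x\cdot w)$ for all $x\in\mathfrak a_n(R)$. Hence $\phi$ kills $\mathfrak g_{\rm out}\cdot W$ and respects (1). The inverse operation is restriction to the generators $[w]$.

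Finally, put
$$M=M_1\otimes\dots\otimes M_N,\qquad H=\prod_{i=1}^N(\operatorname{Aut}_+\mathcal O\ltimes K_i)\subset A_+^N .$$
Then $\operatorname{Bun}_{\underline K}=Y_N/H$, and its twisting is given by $Z_N/H$. The sheaf $\Delta_{\underline K}(\underline M)$ is the descent of the $H$-equivariant sheaf $\Delta(M)$.

## 3. Proof of the theorem

Choose a lift $\tau\in A$ of $t^\lambda$ and let it act at the last point of $Z_{N+1}$. Let $p:Z_{N+1}\to Z_N$ forget that point. Define
$$q:Z_{N+1}\to Z_N,\quad q(\zeta)=p(\zeta\tau),\qquad\qquad \mathfrak c=\operatorname{Ad}(\tau)\,\mathfrak a_+ .$$
We regard $\mathfrak c$ as an open subalgebra of the last copy of $\mathfrak a$. We also write $q$ for the underlying map $Y_{N+1}\to Y_N$, which lifts $\eta_\lambda$.

Since $q$ is $\mathbb C^\times$-equivariant, twisted $\mathcal D$-modules pull back along it by the chain rule. The lift $\tau$ is unique up to a constant, and the constant affects neither this pull-back nor $\mathfrak c$.

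### 3.1. The two roles of $\mathfrak c$

**Lemma 1.** *The map $q$ commutes with the actions at the first $N$ points and is invariant under $\tau A_+\tau^{-1}$ at the last point. For $y\in Y_{N+1}(R)$, the kernel of $dq:\mathcal T_{N+1}(y)\to\mathcal T_N(qy)$ is the image of $\mathfrak c(R)$.*

*Proof.* First take $\tau=1$, so that $q=p$. The first sentence is (R). A fibre of $p$ parametrizes the choices of a last point, coordinate and trivialization for a fixed bundle. Two such choices over $R[\varepsilon]/(\varepsilon^2)$ that agree modulo $\varepsilon$ identify the same formal disc and bundle with the standard ones. They therefore differ by an infinitesimal automorphism of the standard disc and bundle, that is, by an element of $\mathfrak a_+(R)$.

The general case follows by conjugating with $\tau$, which commutes with the actions at the first $N$ points. ∎

**Lemma 2.** *The Sugawara action of $\mathfrak a$ on $V^\lambda$ is the twist by $\operatorname{Ad}(\tau^{-1})$ of its action on $V$. Consequently*
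$$V^\lambda=\operatorname{Ind}_{\mathfrak c\oplus\mathbb C\mathbf k}^{\mathfrak a}\mathbb Cv,\qquad \mathfrak cv=0,\quad \mathbf kv=kv .$$

*Proof.* We use the standard commutant argument. Call the two actions $\rho$ and $\rho'$. They agree on the ideal $\widehat{\mathfrak g}$. Hence for $\xi\in\operatorname{Der}\mathcal O$ the difference $\rho(\xi)-\rho'(\xi)$ lies in $\operatorname{End}_{\widehat{\mathfrak g}}V^\lambda=\operatorname{End}_{\widehat{\mathfrak g}}V$. An endomorphism of $V$ preserves $\ker S_0=\mathbb Cv$, and $v$ generates $V$, so this difference is a scalar.

It follows that $\rho$ and $\rho'$ agree on brackets. Every element of $\operatorname{Der}\mathcal O$ is a bracket $[\partial_t,f\partial_t]$, so $\rho=\rho'$.

Finally, $\mathfrak a_+$ kills $v\in V$. The resulting map $\operatorname{Ind}_{\mathfrak a_+\oplus\mathbb C\mathbf k}^{\mathfrak a}\mathbb Cv\to V$ is an isomorphism, because both sides are free on $v$ over $U(t^{-1}\mathfrak g[t^{-1}])$. Twisting it by $\operatorname{Ad}(\tau^{-1})$ gives the formula. ∎

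### 3.2. One universal property

**Lemma 3.** *For every twisted $\mathcal D$-module $F$ on $Y_{N+1}$, restriction to the sections $q^*[m]$, $m\in M$, is a bijection*
$$\operatorname{Hom}_{\mathcal D}(q^*\Delta(M),F)=\operatorname{Hom}_{\mathfrak a_N}\big(M,(\Gamma F)^{\mathfrak c}\big).$$

*Proof.* Work on an affine open $y:\operatorname{Spec}R\hookrightarrow Y_{N+1}$. There $q^*\Delta(M)=(R\otimes M)/\mathfrak g_{\rm out}(qy)\cdot M$. Call $\theta\in\mathcal T_{N+1}(y)$ and $x\in\mathfrak a_N(R)$ *related* if $dq(\theta)$ is the image of $x$ in $\mathcal T_N(qy)$. By (T), every $\theta$ is related to some $x$, and the chain rule reads
$$\nabla_\theta\, q^*[m]=q^*[x\cdot m].\tag{3}$$
By Lemma 1, the generators $q^*[m]$ are killed by $\mathfrak c$ and depend $\mathfrak a_N$-linearly on $m$. So restriction is well defined and injective.

Conversely, let $\phi:M\to(\Gamma F)^{\mathfrak c}$ be $\mathfrak a_N$-linear, and extend it linearly to $R\otimes M$. Let $\theta$ and $x$ be related, and view $x$ as a vector field on $Z_{N+1}$. By Lemma 1, $\theta-x$ comes from $\mathfrak c(R)$, which kills $\phi(m)$ by continuity. Hence
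$$\nabla_\theta\,\phi(m)=\nabla_x\,\phi(m)=\phi(x\cdot m).\tag{4}$$
Taking $\theta=0$ and $x\in\mathfrak g_{\rm out}(qy)$ shows that $\phi$ factors through $q^*\Delta(M)$. Comparing (4) with (3) and using the Leibniz rule shows that the resulting map is $\mathcal D$-linear. These local maps glue, since they agree on generators. ∎

Now apply, in turn, the adjunction (2), Frobenius reciprocity with Lemma 2, and Lemma 3:
$$
\begin{aligned}
\operatorname{Hom}_{\mathcal D}\big(\Delta(M\otimes V^\lambda),F\big)
&=\operatorname{Hom}_{\mathfrak a_{N+1}}\big(M\otimes V^\lambda,\Gamma F\big)\\
&=\operatorname{Hom}_{\mathfrak a_N}\big(M,(\Gamma F)^{\mathfrak c}\big)\\
&=\operatorname{Hom}_{\mathcal D}\big(q^*\Delta(M),F\big).
\end{aligned}\tag{5}
$$
These bijections are natural in $F$. Yoneda's lemma gives an isomorphism of twisted $\mathcal D$-modules
$$\Phi:\ q^*\Delta(M)\xrightarrow{\ \sim\ }\Delta(M\otimes V^\lambda),\qquad q^*[m]\longmapsto[m\otimes v].\tag{6}$$
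The formula is obtained by following the identity of $\Delta(M\otimes V^\lambda)$ through (5). It shows that $\Phi$ involves no choices and is natural in $M$.

### 3.3. Descent

Put $J=\operatorname{Aut}_+\mathcal O\ltimes G(\mathcal O)_\lambda$, so that $\operatorname{Hecke}_{\underline K,\lambda}=Y_{N+1}/(H\times J)$. For a coordinate change $s(t)$ we have $(s(t)/t)^\lambda\in G(\mathcal O)$. Therefore
$$t^{-\lambda}Jt^\lambda\subset\operatorname{Aut}_+\mathcal O\ltimes G(\mathcal O).$$
The group $J$ acts on $V^\lambda$ through this inclusion, as in [AFW, §4.2], and it fixes $v$. The same inclusion lifts $J$ into $\tau A_+\tau^{-1}\subset A$.

By Lemma 2, $V^\lambda$ is a Harish-Chandra module for this lift. On $\operatorname{Aut}_+\mathcal O$, which has no nontrivial characters, the lift is the usual one, so that group acts by the exponentiated Sugawara operators. Thus $\Delta(M\otimes V^\lambda)$ descends to the right-hand side of the theorem, and its twisting is given by $Z_{N+1}/(H\times J)$.

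By Lemma 1, $q$ is $H$-equivariant and $J$-invariant. It therefore descends to a map of $\mathbb C^\times$-bundles
$$Z_{N+1}/(H\times J)\longrightarrow Z_N/H$$
over $\eta_\lambda$. The chain rule for this map gives a left action of $\mathcal D_{\rm Hecke}$ on $\eta_\lambda^*\mathcal D_{\rm Bun}$ that extends the action of functions and commutes with the right action of $\eta_\lambda^{-1}\mathcal D_{\rm Bun}$. This is the required $\eta_\lambda$-morphism. The pull-back it defines is the chain-rule pull-back used above.

The map $m\mapsto m\otimes v$ is $(H\times J)$-equivariant, with $J$ acting trivially on $M$. Hence (6) is equivariant, and it descends to an isomorphism of twisted $\mathcal D$-modules on $\operatorname{Hecke}_{\underline K,\lambda}$. This proves both parts of the theorem. ∎

## 4. A remark on the twisting

This section is not used in the proof.

The group $J$ has a second lift to $A$, given by $J\subset A_+$. It corresponds to the determinant of the unmodified bundle. The isomorphism (6) is independent of the choice of lift, but its descent is not. The two lifts differ by a character $\chi$ of $J$. For $h$ in the Cartan subalgebra,
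$$\operatorname{Ad}(\tau)h=h+\kappa(\lambda,h)\mathbf k,$$
so $d\chi(h)=\kappa(\lambda,h)\mathbf k$, and $hv=-k\,\kappa(\lambda,h)v$ in $V^\lambda$.

For $\lambda\neq0$ and generic $k$ this weight is not integral, so $V^\lambda$ is not a Harish-Chandra module for the second lift. When the weight is a character of the maximal torus, one can exponentiate using the second lift. This multiplies the action of $J$ by a character, and (6) then descends with the corresponding line bundle as an extra factor.

If $k\ne0$ and $\lambda\ne0$, no $\eta_\lambda$-morphism exists for the second twisting. To see this, choose a root $\alpha$ with $\alpha(\lambda)>0$ and let the corresponding $SL_2$ act on the last trivialization. Its lower Borel subgroup maps into $J$, so an orbit gives a map $\mathbb P^1\to\operatorname{Hecke}_{\underline K,\lambda}$.

The unmodified bundle is constant along this map, so the second twisting restricts trivially. The twisting pulled back by $\eta_\lambda$ differs from it through $\chi$. It has the nonzero class $\pm k\,\kappa(\lambda,\alpha^\vee)$ in $H^1(\mathbb P^1,\Omega^1)=\mathbb C$. An $\eta_\lambda$-morphism would identify the two, because every morphism of sheaves of twisted differential operators is an isomorphism. So the statement of the theorem requires the twisting used in §3.3.
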